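\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\fhi}{\varphi}
\newcommand{\epsi}{\varepsilon}
\newcommand{\dg}{^{\circ}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The exact number of favourite distances in 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each point $x$ of an $n$-point set $S\subset\bR^3$ chooses a distance $r(x)>0$.
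Avis, Erd\H{o}s and Pach (1988) asked for the largest possible number $f_3(n)$ of pairs $(x,y)\in S\times S$ with $y$ at distance $r(x)$ from $x$.
We prove that $f_3(n)=\lceil n^2/4+5n/2\rceil+1$ for all $n\geq 10^4$, and we characterise the extremal configurations.
Each of them lies on a circle and its axis, as conjectured by Swanepoel (2020).
Moreover, a configuration with even one point off the circle and the axis misses the maximum by an amount linear in $n$.
\end{abstract}

\section{Introduction}
Consider a finite set $S\subset\bR^d$ and a function $r\colon S\to(0,\infty)$, and denote Euclidean distance by $d(\cdot,\cdot)$.
The \emph{favourite distance digraph} of $(S,r)$ has vertex set $S$ and an arc from $x$ to $y$ whenever $d(x,y)=r(x)$.
We denote its number of arcs by $e_r(S)$, and put
\[ f_d(n):=\max\{e_r(S) : S\subset\bR^d,\ \abs{S}=n,\ r\colon S\to(0,\infty)\}.\]

Avis, Erd\H{o}s and Pach \cite{AEP} began the study of this function and proved that $f_3(n)=n^2/4+O(n^{2-b})$ for some $b>0$.
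The best estimate so far is due to Swanepoel \cite{Sw3}: if $n$ exceeds an unspecified constant, then
\[ \left\lceil\frac{n^2}{4}+\frac{5n}{2}\right\rceil+1\leq f_3(n)\leq\left\lceil\frac{n^2}{4}+\frac{5n}{2}\right\rceil+12.\]
We show that the lower bound is the exact value, with an explicit threshold.

\begin{mytheorem}\label{thm:exact}
For all $n\geq 10^4$,
\[ f_3(n)=\left\lceil\frac{n^2}{4}+\frac{5n}{2}\right\rceil+1.\]
\end{mytheorem}

Following \cite{Sw3}, we call $(S,r)$ a \emph{suspension} if there is a circle $\CC$ with axis $\CL$ such that $S\subset\CC\cup\CL$ and $r(x)=d(x,\CC)$ for every $x\in S\cap\CL$.
We always scale so that $\CC$ has radius $1$, and use a coordinate $z\in\bR$ on $\CL$ with origin at the centre of $\CC$.
Swanepoel proved that a large extremal configuration becomes a suspension when at most two points are deleted, and conjectured that no deletion is needed.
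The next theorem confirms this and says which suspensions are extremal.

\begin{mytheorem}\label{thm:extremal}
Let $\abs{S}=n\geq10^4$.
Then $e_r(S)=f_3(n)$ if and only if $(S,r)$ is a suspension for which $C=S\cap\CC$ and $L=S\cap\CL$ satisfy the following:
\begin{enumerate}
\item[\textup{(i)}] $\abs{L}=\lfloor(n-3)/2\rfloor$ or $\abs{L}=\lceil(n-3)/2\rceil$;
\item[\textup{(ii)}] $0\in L$, and $\frac12(z-1/z)\in L$ for every non-zero $z\in L$;
\item[\textup{(iii)}] every point of $C$ has out-degree $4$.
\end{enumerate}
In this case every point of $L$ is the cotangent of a rational multiple of $\pi$, and $S$ contains the vertices and the centre of a regular octahedron.
\end{mytheorem}

The main step is a stability theorem that allows no exceptional points.

\begin{mytheorem}\label{thm:stability}
If $\abs{S}=n\geq10^4$ and $(S,r)$ is not a suspension, then
\[ e_r(S)\leq\frac{n^2}{4}+\left(\frac52-\frac1{1000}\right)n+10.\]
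\end{mytheorem}

The linear order of this loss is best possible: adding a generic point to an extremal suspension on $n-1$ points gives at least $n^2/4+2n-5/4$ arcs.
We do not claim that the constants $1/1000$ and $10^4$ are optimal, and we do not determine $f_3(n)$ for $n<10^4$.
The formula of Theorem~\ref{thm:exact} is too large for $n\leq5$, and is a lower bound for all $n\geq13$.

For $d\geq4$ the problem was treated by Erd\H{o}s and Pach \cite{EP} and by Swanepoel \cite{Sw4}.
The variant in $\bR^3$ in which $r(x)$ is the distance to a furthest point of $S$ was solved for large $n$ by Csizmadia \cite{Cs}.
From \cite{Sw3} we take the lower bound construction, the angle-doubling description of the arcs on $\CL$, the suggestion to use Newman's work \cite{Newman} on products of sines, and the scheme of removing a suspension and counting the remaining arcs.

Section~\ref{section:suspensions} finds the best suspensions.
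Section~\ref{section:linear} reduces the problem, with explicit constants, to suspensions with at most two exceptional points.
Section~\ref{section:exceptional} contains the central argument, which shows that an exceptional point is incompatible with the angle doubling on $\CL$.
The three theorems are deduced in Section~\ref{section:proofs}.

\section{Suspensions}\label{section:suspensions}
For $A,B\subseteq S$, let $e_r(A,B)$ count the arcs from $A$ to $B$, and let $e_r(A)=e_r(A,A)$.
We take $\CC$ to consist of the points $x_\alpha=(\cos\alpha,\sin\alpha,0)$, so that $z$ is the third coordinate.
We will use the identity
\[ \left\lceil\frac{n^2}{4}+\frac{5n}{2}\right\rceil+1=\left\lfloor\frac{(n+5)^2}{4}\right\rfloor-5.\]

Let $(S,r)$ be a suspension on $n$ points, with $C=S\cap\CC$, $L=S\cap\CL$, $c=\abs{C}$ and $\ell=\abs{L}$.
There is an arc from $z'\in L$ to $z\in L$ exactly when $(z-z')^2=1+z'^2$, that is, when $z\neq0$ and $z'=\frac12(z-1/z)$.
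Hence the only possible in-neighbour in $L$ of $z=\cot\theta$ is $\cot2\theta$.
Call a point of $L$ a \emph{root} if it has no in-neighbour in $L$.
In particular, $0$ is a root if it belongs to $L$.
The number of roots is $\delta_L:=\ell-e_r(L)$.

A point $x_\alpha\in C$ has at most two out-neighbours on $\CL$ and at most two on $\CC$.
If it has all four, we call it \emph{full}.
Then $1<r(x_\alpha)<2$, and these out-neighbours are $\pm\cot\theta\in L$ and $x_{\alpha\pm\fhi}\in C$, where
\begin{equation}\label{eq:angles}
r(x_\alpha)=\frac1{\sin\theta}=2\sin\frac\fhi2,\qquad \frac\pi6<\theta<\frac\pi2,\qquad\frac\pi3<\fhi<\pi.
\end{equation}
Put $\delta_C:=4c-e_r(C,S)\geq0$.
Since $e_r(L,C)=\ell c$,
\begin{equation}\label{eq:suspension}
e_r(S)=\ell c+\ell+4c-\delta_L-\delta_C=\frac{(n+5)^2-(\ell-c+3)^2}{4}-4-\delta_L-\delta_C.
\end{equation}

The following lemma is a special case of a result of Newman \cite{Newman}. We include its short proof.

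\begin{lemma}\label{lem:newman}
If $\theta,\fhi\in\pi\bQ$ satisfy \eqref{eq:angles}, then $\theta=\pi/4$ and $\fhi=\pi/2$.
\end{lemma}
\begin{proof}
The roots of unity $\zeta=e^{2i\theta}$ and $\eta=e^{i\fhi}$ have order at least $3$, and
\[(1-\zeta)(1-\bar\zeta)(1-\eta)(1-\bar\eta)=16\sin^2\theta\sin^2(\fhi/2)=4.\]
Extend the $2$-adic valuation to a valuation $v$ on the algebraic numbers, with $v(2)=1$.
For a root of unity $\omega\neq1$, the value $v(1-\omega)$ is $2^{1-j}$ if $\omega$ has order $2^j$, and is $0$ if the order is not a power of $2$.
So each of the four factors has valuation at most $1/2$, with equality only for order $4$.
As $v(4)=2$, both $\zeta$ and $\eta$ have order $4$.
\end{proof}

\begin{proposition}\label{prop:suspension}
A suspension on $n\geq13$ points has $e_r(S)\leq\lfloor(n+5)^2/4\rfloor-5$.
Equality holds if and only if conditions \textup{(i)--(iii)} of Theorem~\ref{thm:extremal} hold.
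In that case $L\subset\cot(\pi\bQ)$, and $S$ contains the vertices and centre of a regular octahedron.
\end{proposition}
\begin{proof}
If $c\leq1$, then (i) fails and \eqref{eq:suspension} gives strict inequality. So let $c\geq2$.
We claim that
\begin{equation}\label{eq:claim}
\delta_L+\delta_C\leq1\quad\text{implies}\quad 0\in L,\ \delta_L=1\text{ and }\delta_C=0.
\end{equation}

Assume that $\delta_L+\delta_C\leq1$.
We first show that $\theta\in\pi\bQ$ for every full point.
Start at each of $\cot\theta$ and $\cot(-\theta)$, and pass repeatedly to the in-neighbour in $L$.
If one of these two walks never stops, it repeats a vertex, and then $2^i\theta\equiv2^j\theta\pmod\pi$ for some $i\neq j$.
Otherwise both stop at the unique root, and $2^i\theta\equiv-2^j\theta\pmod\pi$ for some $i,j\geq0$.
Either way $\theta\in\pi\bQ$.

Next we find a full point with $\fhi\in\pi\bQ$.
The classes $[\alpha]\in\bR/\pi\bQ$ with $x_\alpha\in C$ span a finite-dimensional vector space over $\bQ$.
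Order this space lexicographically with respect to some basis.
Choose two distinct points of $C$, one with largest class and one with smallest class.
As $\delta_C\leq1$, one of them, say $x_\alpha$, is full.
The extreme class $[\alpha]$ is the average of the classes $[\alpha+\fhi]$ and $[\alpha-\fhi]$ of two points of $C$.
Hence $[\fhi]=0$.

By Lemma~\ref{lem:newman}, this point has $\theta=\pi/4$ and $\fhi=\pi/2$, so $\pm1\in L$.
If $0\notin L$, then $1$ and $-1$ are both roots, which is impossible.
Thus $0\in L$. Since $0$ is a root, \eqref{eq:claim} follows.

The integers $\ell-c+3$ and $n+5$ have the same parity.
So \eqref{eq:suspension} and \eqref{eq:claim} give the upper bound, with equality exactly when $\abs{\ell-c+3}\leq1$, the point $0$ is the only root, and $\delta_C=0$.
These are conditions (i)--(iii).

Suppose that they hold.
The walk from any point $\cot\theta\in L$ either repeats a vertex or stops at $0=\cot(\pi/2)$, so $\theta\in\pi\bQ$.
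The point $x_{\alpha+\pi/2}$ is full and has the same extreme class as $x_\alpha$, so it also has $\fhi=\pi/2$.
Thus $C$ contains an inscribed square, which forms a regular octahedron with $\pm1\in L$.
\end{proof}

The bound is attained for each $n\geq13$ by Swanepoel's construction \cite{Sw3}, which we recall.
Let $\ell=\lfloor(n-3)/2\rfloor\geq5$ and $c=n-\ell\geq8$.
Let $L$ consist of $0$, $\pm1$, $\pm(\sqrt2-1)$ and the points $\cot(\pi/2^j)$ with $3\leq j\leq\ell-3$.
Put $\fhi_0=\arccos(\sqrt2-1)$.
Take the vertices of $\lfloor c/4\rfloor$ distinct squares inscribed in $\CC$, including the two squares through $x_{\fhi_0}$ and $x_{-\fhi_0}$ but not the square through $x_0$, and give them $r=\sqrt2$.
Complete $C$ with $c-4\lfloor c/4\rfloor$ of the points $x_0,x_{\pi/2},x_\pi$, and give these $r=\sqrt{4-2\sqrt2}$.
Then (i)--(iii) hold.

\section{Reduction to two exceptional points}\label{section:linear}
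Now let $(S,r)$ be arbitrary, with $\abs{S}=n$.
Any circle $\CC$, with axis $\CL$, partitions $S$ into
\[ C=S\cap\CC,\qquad L=\{x\in S\cap\CL: r(x)=d(x,\CC)\},\qquad T=S\setminus(C\cup L).\]
We write $c,\ell,t$ for their sizes and put $m=\ell+c$.
The points of $T$ are called \emph{exceptional}.
The next lemma is the count in \cite[Section~3]{Sw3} with a sharper estimate for $e_r(C,T)$.

\begin{lemma}\label{lem:count}
We have $e_r(L,T)+e_r(T,L\cup C)\leq5t$, and
\begin{equation}\label{eq:count}
e_r(S)\leq\frac{(m+7)^2}{4}-6+5t+\min\{t\sqrt{2m},\,t(t-1)\}+e_r(T).
\end{equation}
\end{lemma}
\begin{proof}
Two different spheres through $\CC$ meet only in $\CC$, so $e_r(L,T)\leq t$.
A point of $T$ has at most two out-neighbours on $\CL$.
It also has at most two on $\CC$, since otherwise it would belong to $L$.
This proves the first statement.

Split $T$ into the set $T_1$ of points on or above the plane of $\CC$ and the set $T_2$ of points below it, and let $t_i=\abs{T_i}$.
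The bisecting plane of two points of $T_i$ is not the plane of $\CC$, so they have at most two common in-neighbours in $C$.
If $x\in C$ has $a_x$ out-neighbours in $T_i$, it follows that $\sum_x a_x(a_x-1)\leq2t_i(t_i-1)$.
Write $y_+=\max\{y,0\}$.
For integers $a\geq0$ we have $(a-1)_+\leq\binom a2$ and $(a-1)_+^2\leq a(a-1)$.
By the first of these, and by the second with the Cauchy--Schwarz inequality,
\[ e_r(C,T_i)-c\leq\sum_{x\in C}(a_x-1)_+\leq\min\{t_i(t_i-1),\,t_i\sqrt{2c}\}.\]
Hence $e_r(C,T)\leq2c+\min\{t(t-1),t\sqrt{2m}\}$.
Finally $e_r(C\cup L)\leq\ell c+\ell+4c$, and $\ell c+\ell+6c=(\ell+6)(c+1)-6\leq(m+7)^2/4-6$.
\end{proof}

Let $\lambda$ be the largest number of common in-neighbours of three distinct points of $S$, with $\lambda=0$ if $n<3$.
If $\lambda>0$, then three points attaining it are not collinear, and the circle through them has $m\geq\lambda+3$.
We count triples as in the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}.
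The out-degrees $a_x$ in $S$ satisfy
\[\sum_{x\in S}(a_x-2)_+^3\leq\sum_{x\in S} a_x(a_x-1)(a_x-2)\leq\lambda n^3,\]
so by H\"older's inequality
\begin{equation}\label{eq:kst}
e_r(S)\leq2n+\lambda^{1/3}n^{5/3}.
\end{equation}

\begin{lemma}\label{lem:linear}
For all $n\geq0$, $f_3(n)\leq n^2/4+50n$.
\end{lemma}
\begin{proof}
We use induction on $n$.
The AM--GM inequality for $3n/8$, $3n/8$, $64\lambda/9$ gives $\lambda^{1/3}n^{2/3}\leq n/4+64\lambda/27$.
So \eqref{eq:kst} suffices if $\lambda\leq20$.
Otherwise there is a circle with $m\geq24$, and then $5+\sqrt{2m}\leq m/2$.
By \eqref{eq:count} and the induction hypothesis for $T$,
\[ e_r(S)\leq\frac{m^2}{4}+4m+\frac{mt}{2}+\frac{t^2}{4}+50t\leq\frac{n^2}{4}+50n.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:two}
If $n\geq10^4$ and $e_r(S)>n^2/4+2n+25$, then some circle has $t\leq2$.
\end{proposition}
\begin{proof}
By \eqref{eq:kst}, $\lambda\geq n/64$, so there is a circle with $m\geq160$.
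Apply \eqref{eq:count}, and bound $e_r(T)$ by Lemma~\ref{lem:linear}.
As $n=m+t$, we obtain
\[ t\left(\frac12-\frac{53}{m}-\sqrt{\frac2m}\right)\leq\frac32+\frac{25}{4m}<1.54.\]
The expression in parentheses exceeds $0.05$, so $t\leq30$.
But then $m\geq9970$, the expression exceeds $0.48$, and $t\leq3$.
If $t=3$, then \eqref{eq:count} gives
\[ e_r(S)\leq\frac{(n+4)^2}{4}-6+15+6+6=\frac{n^2}{4}+2n+25,\]
contrary to assumption.
\end{proof}

\section{Exceptional points}\label{section:exceptional}
An exceptional point $q$ can only compete with a point of the suspension if most points of $C$ are full and have $q$ as a further out-neighbour.
The position of such a point on $\CC$ then determines its favourite distance.
This makes the set of positions almost invariant under two operations: passing to an out-neighbour on $\CC$, and doubling the angle $\theta$.
We show that every finite set has a positive proportion of elements at which this invariance fails.

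Fix a point $q=(\rho,0,h)\notin\CC$ with $\rho>0$, and let
\[ s(\alpha):=d(x_\alpha,q)^2=1+\rho^2+h^2-2\rho\cos\alpha.\]
This function is positive and even. It is strictly increasing on $[0,\pi]$, and its range is an interval of length $4\rho$.
On the interval $I=\{\alpha\in[0,\pi]:s(\alpha)<4\}$ define $\fhi(\alpha)\in(0,\pi)$ by $s(\alpha)=2-2\cos\fhi(\alpha)$.
Thus
\[\cos\fhi(\alpha)=b+\rho\cos\alpha,\qquad\text{where } b=(1-\rho^2-h^2)/2.\]
Since the cosine is $1$-Lipschitz, $\fhi$ is strictly increasing, with
\begin{equation}\label{eq:growth}
\fhi(\beta)-\fhi(\alpha)\geq\rho(\cos\alpha-\cos\beta)\qquad(\alpha<\beta\text{ in }I).
\end{equation}
Write $\norm{\alpha}$ for the distance from $\alpha$ to $2\pi\bZ$.
The \emph{successors} of $\alpha\in I$ are $\alpha^\pm:=\norm{\alpha\pm\fhi(\alpha)}$.
If $\gamma$ is a successor of $\alpha$, then $x_\alpha$ or $x_{-\alpha}$ lies on the bisecting plane of $x_\gamma$ and $q$.
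This plane misses $x_\gamma$, so it meets $\CC$ at most twice.
Hence
\begin{equation}\label{eq:two}
\text{each $\gamma\in[0,\pi]$ is a successor of at most two elements of $I$.}
\end{equation}

From now on we often write angles in degrees, with $1\dg=\pi/180$.
Let $U$ be a finite subset of $\{\alpha\in I:s(\alpha)>1\}$.
For $\alpha\in U$ we have $\fhi(\alpha)>60\dg$, and we define $\theta(\alpha)\in(30\dg,90\dg)$ by $s(\alpha)=1/\sin^2\theta(\alpha)$, as in \eqref{eq:angles}.
The map $\theta$ is injective on $U$.
Let
\[\tau(\theta):=\min\{2\theta,\,180\dg-2\theta\},\]
so that $\abs{\cot2\theta}=\cot\tau(\theta)$.
Call $\alpha\in U$ \emph{inner} if both of its successors are in $U$.
Call $\alpha$, and also its angle $\theta(\alpha)$, \emph{terminal} if $\tau(\theta(\alpha))\notin\theta(U)$.

\begin{proposition}\label{prop:key}
If at most $k$ elements of $U$ are not inner and at most $k$ are terminal, then $\abs{U}\leq136k$.
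\end{proposition}

We treat small and large $\rho$ in the next two lemmas, both under the hypotheses of the proposition.
For small $\rho$, the map $\tau$ spreads the values of $s$ further than its range permits.

\begin{lemma}\label{lem:small}
If $\rho\leq1/3$, then $\abs{U}\leq58k$.
\end{lemma}
\begin{proof}
The \emph{depth} of $\alpha\in U$ is the least $i\geq0$ for which $\tau^i(\theta(\alpha))$ is terminal, or $\infty$ if there is none.
If $\theta(\alpha)\geq75\dg$, then $\tau(\theta(\alpha))\leq30\dg$, so $\alpha$ is terminal.
If $\theta(\alpha)\leq37.5\dg$, then $s(\alpha)>8/3$, while $1/\sin^2\tau(\theta(\alpha))<4/3$.
These two numbers differ by more than $4\rho$, so they are not both values of $s$, and again $\alpha$ is terminal.
Now $\tau$ maps $[37.5\dg,52.5\dg]$ to $[75\dg,90\dg]$, and $[63.75\dg,75\dg]$ to $[30\dg,52.5\dg]$.
Therefore every element of depth at least $3$ has its angle $\theta$ in
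\[ W:=(52.5\dg,63.75\dg).\]
The map $\tau$ is at most two-to-one, and on $W$ it is the injective map $\theta\mapsto180\dg-2\theta$.
So at most $(1+2+4+4+4+4)k=19k$ elements have depth at most $5$.

Suppose that $\abs{U}>58k=k+3\cdot19k$.
By \eqref{eq:two}, there is an inner $\alpha$ such that $\alpha$, $\alpha^+$ and $\alpha^-$ all have depth at least $6$.
Here $60\dg<\fhi(\alpha)<90\dg$.
The width of the triangle with vertices $x_\alpha$ and $x_{\alpha\pm\fhi(\alpha)}$ is its shortest altitude, which is $1-\cos\fhi(\alpha)>1/2$.
So the first coordinates of two vertices differ by more than $1/2$.
Consequently, two of $s(\alpha),s(\alpha^+),s(\alpha^-)$ differ by more than $\rho$.
Let $\theta_1,\theta_2$ be the corresponding angles.

On $W$, the derivative of $1/\sin^2\theta$ has absolute value $2\cos\theta/\sin^3\theta$, which lies between $1.22$ and $2.44$.
Thus $\abs{\theta_1-\theta_2}>\rho/2.44$.
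For $0\leq i\leq3$, both $\tau^i(\theta_1)$ and $\tau^i(\theta_2)$ lie in $W\cap\theta(U)$.
Hence $\abs{\tau^3(\theta_1)-\tau^3(\theta_2)}>8\rho/2.44$, and these angles give two values of $s$ that differ by more than $4\rho$.
This is a contradiction.
\end{proof}

For large $\rho$, the map $\alpha\mapsto\alpha^-$ contracts a substantial part of $U$ towards a single point, and $\alpha\mapsto\alpha^+$ then leads to a range of angles that $U$ almost avoids.

\begin{lemma}\label{lem:large}
If $\rho>1/3$, then $\abs{U}\leq136k$.
\end{lemma}
\begin{proof}
Let $\psi=\arccos(1/3)=70.528\ldots\dg$, and let
\[ B=\{\alpha\in U:s(\alpha)\leq4/3\}=\{\alpha\in U:\fhi(\alpha)\leq\psi\}=\{\alpha\in U:\theta(\alpha)\geq60\dg\}.\]
The map $\tau$ sends $(30\dg,60\dg)$ into $(60\dg,90\dg]$ and is at most two-to-one.
Hence $\abs{U\setminus B}\leq k+2\abs{B}$, and it is enough to prove $\abs{B}\leq45k$.
Suppose that $\abs{B}>45k$.
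Then $B\neq\emptyset$, so $s(0)\leq4/3$ and $\fhi(0)\leq\psi$.

\medskip\noindent\emph{Step 1: an almost invariant set.}
Define $G(\alpha)=\fhi(\alpha)-\alpha$ on $I$, so that $\alpha^-=\abs{G(\alpha)}$.
We have $G(\alpha)\geq0$ if and only if $b+\rho\cos\alpha\leq\cos\alpha$.
Since $\fhi'(\alpha)=\rho\sin\alpha/\sin\fhi(\alpha)$, we have $G'(\alpha)<0$ if and only if
\[0<\sin^2\fhi(\alpha)-\rho^2\sin^2\alpha=1-b^2-\rho^2-2b\rho\cos\alpha.\]
Both conditions are linear in $\cos\alpha$, and both hold at $\alpha=0$.
Therefore
\begin{equation}\label{eq:intervals}
\{\alpha\in I:G(\alpha)\geq0\}\text{ and }\{\alpha\in I:G'(\alpha)<0\}\text{ are intervals containing }0.
\end{equation}

Every inner $\alpha\leq90\dg$ has $G'(\alpha)<0$.
To see this, write $s=s(\alpha)$ and $\fhi=\fhi(\alpha)$, and note that
\[ s(\alpha^\pm)=s+2\rho\cos\alpha\,(1-\cos\fhi)\pm2\rho\sin\alpha\sin\fhi.\]
If $G'(\alpha)\geq0$, then $2\rho\sin\alpha\sin\fhi\geq2\sin^2\fhi=s(4-s)/2$.
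For $1<s\leq3$ this gives $s(\alpha^+)-s(\alpha^-)\geq3$.
For $3<s<4$ it gives $s(\alpha^+)\geq s+s(4-s)/2>4$.
Both are impossible, because $s(\alpha^\pm)\in(1,4)$.

Let $V$ be the set of inner $\alpha\leq90\dg$ with $G(\alpha)\geq0$.
Every inner $\alpha\in B$ belongs to $V$.
Indeed, if $\alpha>\fhi(\alpha)$, then $0<\alpha^-<\alpha-60\dg$, and so
\[ s(\alpha^-)<s(\alpha-60\dg)=s(\alpha)-2\rho\sin(\alpha-30\dg)\leq\tfrac43-\rho<1,\]
contradicting $\alpha^-\in U$.
Thus $\alpha\leq\fhi(\alpha)\leq\psi$, as required.
In particular, $V\neq\emptyset$.

By \eqref{eq:intervals}, $G$ is strictly decreasing on $J:=[0,\max V]$.
For $\alpha\in V$ we have $G(\alpha)=\alpha^-\in U$ and
\[0\leq G(\alpha)\leq\fhi(0)\leq\min\{\psi,\fhi(G(\alpha))\}.\]
So $G(V)\subset[0,\psi]$, and every inner element of $G(V)$ is in $V$.
Define $V_0=V$ and $V_{i+1}=V\cap G(V_i)$.
As $G$ is injective on $V$, we have $\abs{V_{i+1}}\geq\abs{V_i}-k$.
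Let $Y$ consist of $V\setminus V_{13}$ and the elements of $U$ that are not inner.
Then $\abs{Y}\leq14k$.

\medskip\noindent\emph{Step 2: contraction.}
We show that
\begin{equation}\label{eq:diam}
\operatorname{diam}\bigl(V_{13}\cup G(V_{13})\bigr)<
\begin{cases}13\dg&\text{always},\\ 1.3\dg&\text{if }\rho\geq2/3.\end{cases}
\end{equation}
Since $G$ decreases on $J$ while $\fhi$ increases,
\begin{equation}\label{eq:lipschitz}
\abs{G(\xi)-G(\xi')}=\abs{\xi-\xi'}-\abs{\fhi(\xi)-\fhi(\xi')}\qquad(\xi,\xi'\in J).
\end{equation}
Any element of $V_{13}$ is the last term of a sequence $\xi_0,\dots,\xi_{13}$ in $V$ with $\xi_{i+1}=G(\xi_i)$.
Put $\epsi_i=\abs{\xi_{i+1}-\xi_i}\leq\pi/2$.
We have $\xi_i+\xi_{i+1}=\fhi(\xi_i)\in(60\dg,180\dg)$, so
\[\abs{\cos\xi_i-\cos\xi_{i+1}}=2\sin\frac{\fhi(\xi_i)}{2}\sin\frac{\epsi_i}{2}\geq\sin\frac{\epsi_i}{2}\geq0.45\,\epsi_i.\]
By \eqref{eq:growth} and \eqref{eq:lipschitz}, $\epsi_{i+1}\leq(1-0.45\rho)\epsi_i$ for $0\leq i\leq11$.
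Hence $\epsi_{12}\leq0.85^{12}\cdot90\dg<13\dg$.
If $\rho\geq2/3$, then $\epsi_{12}\leq0.7^{12}\cdot90\dg<1.3\dg$.

Being continuous and decreasing, $G$ has a fixed point $\xi_*$ between $\xi_{12}$ and $\xi_{13}$, and no other fixed point in $J$.
By \eqref{eq:lipschitz},
\[\abs{G(\xi_{13})-\xi_*}\leq\abs{\xi_{13}-\xi_*}\leq\abs{\xi_{12}-\xi_*}.\]
The last two terms add up to $\epsi_{12}$, so $\xi_{13}$ and $G(\xi_{13})$ are within $\epsi_{12}/2$ of $\xi_*$.
This proves \eqref{eq:diam}.

\medskip\noindent\emph{Step 3: choosing a typical point.}
Let $Z=\{\alpha\in U:31.875\dg\leq\theta(\alpha)\leq35.625\dg\}$.
The map $\tau$ acts as follows:
\[[31.875\dg,35.625\dg]\to[63.75\dg,71.25\dg]\to[37.5\dg,52.5\dg]\to[75\dg,90\dg]\to[0\dg,30\dg].\]
The last interval misses $\theta(U)$, so the angle of each element of $Z$ reaches a terminal angle in at most three steps.
The intervals are disjoint, the first two arrows are injective, and the third is at most two-to-one.
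So each terminal angle is reached from at most two elements of $Z$, and $\abs{Z}\leq2k$.

Each $\alpha\in B\setminus Y$ lies in $V_{13}$, and $\beta:=\alpha+\fhi(\alpha)\leq2\psi<\pi$ is its successor $\alpha^+\in U$.
The map $\alpha\mapsto\beta$ is injective.
For at most $3k$ choices of $\alpha$ is $\beta$ in $Z$ or not inner.
By \eqref{eq:two}, for at most $28k$ choices is $\beta^-$ in $Y$.
As $\abs{B}>14k+3k+28k$, we may fix $\alpha\in B\cap V_{13}$ such that $\beta$ is inner, $\beta\notin Z$, and
\[\gamma:=\beta^-=\abs{G(\beta)}\in U\setminus Y.\]

We check that the inner point $\gamma$ lies in $V$.
If $G(\beta)<0$, then $\gamma=\beta-\fhi(\beta)<\beta-\fhi(\alpha)=\alpha$, and \eqref{eq:intervals} applies.
If $G(\beta)\geq0$ and $\beta>90\dg$, then $\gamma<180\dg-\beta<90\dg<\beta$, and \eqref{eq:intervals} applies again.
If $G(\beta)\geq0$ and $\beta\leq90\dg$, then $\beta\in V$, and $\gamma$ is an inner element of $G(V)$.
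So $\gamma\in V$ in all cases, and since $\gamma\notin Y$, we have $\gamma\in V_{13}$.

Thus \eqref{eq:diam} applies to $\alpha$, $G(\alpha)$ and $\gamma$.
From $\alpha+G(\alpha)=\fhi(\alpha)\in(60\dg,\psi]$ we get $23\dg<\alpha<42\dg$, and so $\beta>\alpha+60\dg>83\dg$.

\medskip\noindent\emph{Step 4: the contradiction.}
Suppose first that $G(\beta)=-\gamma$.
Then $\fhi(\beta)-\fhi(\alpha)=\alpha-\gamma<13\dg$.
On the other hand, \eqref{eq:growth} gives
\[\fhi(\beta)-\fhi(\alpha)>\tfrac13\bigl(\cos\alpha-\cos(\alpha+60\dg)\bigr)=\tfrac13\sin(\alpha+30\dg)>\tfrac13\sin53\dg>0.26>13\dg.\]

So $G(\beta)=\gamma$.
We also have $\gamma=G(\xi)$ for some $\xi\in V_{12}\subset[0,\psi]$, and $\xi\neq\beta$.
Hence $G$ is not injective on $I$.
If $\pi\in I$, then $G'(\pi)=-1$, and \eqref{eq:intervals} would make $G$ strictly decreasing on all of $I$.
Therefore $s(\pi)\geq4$.
It follows that $4\rho=s(\pi)-s(0)\geq8/3$, so the second bound in \eqref{eq:diam} holds.
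Now
\[\fhi(\beta)=\beta+\gamma=2\fhi(\alpha)+\gamma-G(\alpha)\in(120\dg-1.3\dg,\,2\psi+1.3\dg)\subset(118.7\dg,142.4\dg),\]
which gives $2.96<s(\beta)<3.585$.
Since $1/\sin^2 35.625\dg=2.947\ldots$ and $1/\sin^2 31.875\dg=3.586\ldots$, this means that $\beta\in Z$, contrary to the choice of $\alpha$.
\end{proof}

Lemmas~\ref{lem:small} and~\ref{lem:large} together prove Proposition~\ref{prop:key}.

\section{Proof of the main theorems}\label{section:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We may assume that $e_r(S)>n^2/4+2n+25$, since the claimed bound is larger than this.
By Proposition~\ref{prop:two}, some circle gives a partition $S=C\cup L\cup T$ with $t\leq2$.
As $(S,r)$ is not a suspension, $t\geq1$.
Each point of $C$ has out-degree at most $4+t$.
Put
\[\delta_L=\ell-e_r(L),\qquad\delta_C=(4+t)c-e_r(C,S),\qquad w=\ell-c+3+t,\]
and let $\Delta=w^2/4+\delta_L+\delta_C$.
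By the first statement of Lemma~\ref{lem:count},
\begin{align}
e_r(S)&\leq\ell c+\ell-\delta_L+(4+t)c-\delta_C+5t+t(t-1)\notag\\
&=(\ell+4+t)(c+1)+t^2+3t-4-\delta_L-\delta_C\notag\\
&\leq\frac{(n+5)^2}{4}+6-\Delta.\label{eq:delta}
\end{align}
We will show that $n\leq818(\Delta-1)$.
Since $w\leq w^2/4+1$,
\begin{equation}\label{eq:balance}
\ell-c+t\leq w^2/4-2\qquad\text{and}\qquad\ell-c\leq w^2/4-3.
\end{equation}

Fix $q\in T$, and rotate about $\CL$ so that $q=(\rho,0,h)$ with $\rho\geq0$.
Let $X$ be the set of points of $C$ of out-degree $4+t$, and let $U=\{\norm{\alpha}:x_\alpha\in X\}$.
Then $c-\delta_C\leq\abs{X}\leq2\abs{U}$, so by \eqref{eq:balance}
\begin{equation}\label{eq:n}
n=2c+(\ell-c+t)\leq4\abs{U}+2(\Delta-1).
\end{equation}
If $X$ is empty, this gives what we want, so assume that $X\neq\emptyset$.

Each point of $X$ has as out-neighbours $q$, two points of $L$, and two points of $C$.
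A sphere meets $\CL$ at most twice, so $\rho>0$.
Also $q\notin\CC$.
For $x_\alpha\in X$ we have $r(x_\alpha)^2=s(\alpha)\in(1,4)$.
We are therefore in the setting of Section~\ref{section:exceptional}.
The set $L'=\{\pm\cot\theta(\alpha):\alpha\in U\}$ is contained in $L$ and has $2\abs{U}$ elements.
Hence
\[2\abs{U}\leq\ell\qquad\text{and}\qquad\abs{L\setminus L'}\leq\ell-c+\delta_C.\]

We first count the elements of $U$ that are not inner.
An in-neighbour in $X$ of a point $y\in C$ lies on the bisecting plane of $y$ and $q$, so $y$ has at most two of them.
Thus at most $2\delta_C$ points of $X$ have an out-neighbour in $C\setminus X$.
For each of the remaining points $x_\alpha\in X$, of which there are at least $c-3\delta_C$, the element $\norm{\alpha}$ is inner.
By \eqref{eq:balance}, the number of elements of $U$ that are not inner is at most
\[\frac\ell2-\frac{c-3\delta_C}{2}\leq\frac{w^2/4-3+3\delta_C}{2}\leq\frac32(\Delta-1).\]
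In particular, $\Delta\geq1$.

If $\alpha\in U$ is terminal, then each of the two points $\pm\cot\theta(\alpha)$ is a root or has its in-neighbour in $L\setminus L'$.
There are $\delta_L$ roots, and each point of $L\setminus L'$ has at most two out-neighbours in $L$.
So the number of terminal elements is at most
\[\frac{\delta_L}{2}+\ell-c+\delta_C\leq\Delta-3\leq\frac32(\Delta-1).\]

Proposition~\ref{prop:key} with $k=\frac32(\Delta-1)$ gives $\abs{U}\leq204(\Delta-1)$.
By \eqref{eq:n}, $n\leq818(\Delta-1)$.
Substituting this into \eqref{eq:delta} and using $n\geq10^4$, we conclude that
\[ e_r(S)\leq\frac{n^2}{4}+\frac{5n}{2}+\frac{45}{4}-\frac{n}{818}\leq\frac{n^2}{4}+\frac{5n}{2}+10-\frac{n}{1000}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:extremal}]
Let $n\geq10^4$.
The construction in Section~\ref{section:suspensions} has $\lceil n^2/4+5n/2\rceil+1$ arcs.
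By Theorem~\ref{thm:stability}, a configuration that is not a suspension has at most $n^2/4+5n/2$ arcs.
So every extremal configuration is a suspension, and both theorems follow from Proposition~\ref{prop:suspension}.
\end{proof}

\end{document}
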